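\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Of{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\g{{\mathfrak g}}
\def\quot{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cox rings of cotangent bundles]
{Cox rings of cotangent bundles,\\ torus actions and simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

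\begin{abstract}
We study finite generation for the Cox ring of the projectivized
cotangent bundle and for the algebra of symmetric tensors of a variety $X$
with torus action. We attach an orbifold to the action and show that
$T^*X$ maps birationally to an affine closure with symplectic singularities
if and only if the cotangent bundle of the orbifold does.
This holds in any complexity and answers a question of Fu and Liu on
affine cones. For general arrangement varieties, the condition holds
precisely if the degrees of the monomials in the Cox ring of $X$ are the
exponents of a smooth point or a simple singularity.
For smooth complete rational varieties of complexity one, the projectivized
cotangent bundle has a finitely generated Cox ring if and only if these
degrees form a platonic tuple.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety. We write $T^*X$ for the cotangent
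bundle of its smooth locus and $\PP(\cT_X)$ for the associated bundle of
lines. The algebra of symmetric tensors of $X$ and, for complete $X$ with
finitely generated class group and $\dim X\ge 2$, the Cox ring of
$\PP(\cT_X)$ are
$$
S(X) \ = \ \Gamma(T^*X,\Of),
\qquad
\mathcal R(\PP(\cT_X)) \ = \
\bigoplus_{\Cl(X)}\ \bigoplus_{k\ge 0}
\Gamma(X_{\rm reg},\Sym^k\cT_X\otimes\Of(D)).
$$
Hausen and S\"u\ss{} reduced the Cox ring of a variety with torus action to
that of an orbit space. As an application they computed
$\mathcal R(\PP(\cT_X))$ for smooth toric $X$, where it is always finitely
generated, see~\cite[Thms.~1.2 and~5.9]{HS}. We ask what happens when the
torus is smaller.

The question is tied to the singularities of $\Spec S(X)$. Let $W$ be a
normal variety with a volume form, by which we mean a rational form of top
degree with neither zeros nor poles. We call $W$ \emph{big} if
$\Gamma(W,\Of)$ has quotient field $\CC(W)$. We call $W$ \emph{tame} if in
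addition $\Gamma(W,\Of)$ is finitely generated and its spectrum has
canonical singularities. If $T^*X$ is tame, then $\Spec S(X)$ has symplectic
singularities~\cite[Thm.~6]{Na1}, and $\mathcal R(\PP(\cT_X))$ is finitely
generated by Proposition~\ref{criterion}. For smooth projective $X$, the
variety $T^*X$ is big if and only if $\cT_X$ is a big vector bundle, and it is
tame if and only if $\PP(\cT_X)$ is of Fano type, see~\cite{FL1}
and~\cite[Sec.~1.1]{FL2}. For the basic affine space of a reductive group,
tameness is the conjecture of Ginzburg and Kazhdan proved by
Gannon~\cite{Ga}. Fu and Liu~\cite{FL2} extended this to quasiaffine
horospherical spaces by means of the reduction of Hausen and S\"u\ss.

Let a diagonalizable group $G$, for example a torus, act effectively on $X$
with $\Gamma(X,\Of)^G=\CC$. Let $Y$ be a separation of the orbit space as
in~\cite{HS}. Its function field is $\CC(X)^G$, and its prime divisors are
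the images of the $G$-prime divisors $D\subseteq X$ with finite generic
isotropy group. Denote the order of this group by $l_D$. For a prime divisor
$C\subseteq Y$, set
$$
d_C \ := \ \sum_{D \text{ over } C} l_D .
$$
In the presentation of the Cox ring of $X$ given in~\cite[Thm.~1.2]{HS},
this is the degree of the monomial belonging to $C$. After removing a subset
of codimension two, $Y$ is smooth and the divisors with $d_C>1$ are smooth
and disjoint. The \emph{degree orbifold} $\cY$ is $Y$ with the
multiplicities $d_C$. Its cotangent bundle is $T^*\cY:=\Spec_Y\cA_0$. Here,
in local coordinates $s_1,\ldots,s_c$ with $C=\{s_1=0\}$, we set
$$
\cA_0 \ := \
\Of_Y[\,s_1\partial_1,\ s_1^{d_C-1}\partial_1^{\,d_C},\
\partial_2,\ldots,\partial_c\,]
\ \subseteq \ \Sym\cT_Y .
$$
These are the tensors that stay regular on the cover given by a $d_C$-th
root of $s_1$.

\begin{theorem}\label{transfer}
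The variety $T^*X$ is tame if and only if $T^*\cY$ is tame.
\end{theorem}

For toric varieties $\cY$ is a point, and for horospherical homogeneous
spaces it is a flag variety. So we recover the finite generation and
tameness statements quoted above. For the cone over a smooth projective
variety, the theorem answers~\cite[Question~1.5]{FL2}, see
Corollary~\ref{cones}. The next result is an obstruction to finite
generation that makes no assumption on singularities.

\begin{theorem}\label{obstruction}
If $T^*X$ is big and $S(X)$ is finitely generated, then $T^*\cY$ is big.
\end{theorem}

Now suppose that $X$ is a \emph{general arrangement variety},
compare~\cite{HHW}. Up to codimension two, this means that $Y=\PP_c$ with
$c\ge1$ and that the divisors with $d_C>1$ are hyperplanes
$C_0,\ldots,C_r$ in general position. We write
$\cY=(\PP_c;d_0,\ldots,d_r)$ and call $\cY$ \emph{simple} if
$$
r\le c,
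\qquad\text{or}\qquad
r=c+1 \ \text{ and } \ \sum_{i=0}^r\Bigl(1-\frac{2}{d_i}\Bigr)<1 .
$$
The second alternative says that $y_0^{d_0}+\ldots+y_r^{d_r}$ defines a
simple singularity. Up to order, the tuple is then one of
$$
(2,\ldots,2,n),\quad (2,\ldots,2,3,3),\quad
(2,\ldots,2,3,4),\quad (2,\ldots,2,3,5).
$$

\begin{theorem}\label{ade}
For a general arrangement variety $X$, the following statements are
equivalent.
\begin{enumerate}
\item The degree orbifold of $X$ is simple.
\item $T^*X$ is tame.
\item $T^*X$ is big and $S(X)$ is finitely generated.
\end{enumerate}
If they hold and $X$ is complete and rational, then
$\mathcal R(\PP(\cT_X))$ is finitely generated.
\end{theorem}

Every complete rational variety with a torus action of complexity one is a
general arrangement variety with $c=1$. In this case we can decide finite
generation of the Cox ring with no assumption on bigness.

\begin{theorem}\label{cplxone}
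Let $X$ be a smooth complete rational variety of dimension at least two with
a torus action of complexity one. Let $d_0,\ldots,d_r$ be the degrees of the
monomials in the trinomial presentation~\cite[Thm.~1.3]{HS} of its Cox ring.
Then $\mathcal R(\PP(\cT_X))$ is finitely generated if and only if
$(d_0,\ldots,d_r)$ is platonic, that is,
$$
\sum_{i=0}^r\Bigl(1-\frac1{d_i}\Bigr) \ < \ 2 .
$$
\end{theorem}

Log terminality of the Cox ring of $X$ itself is governed by the largest
exponents of the monomials, see~\cite{ABHW}. The condition on their degrees
is much more restrictive. Our results have two limits. They give no explicit
generators. Moreover, in complexity at least two they leave finite generation
of $\mathcal R(\PP(\cT_X))$ open when $T^*X$ is not big.

Section~\ref{sec:volume} provides general criteria for finite generation. In
Section~\ref{sec:tensors} we show that the orbit space of $T^*X$ is a Poisson
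deformation of $T^*\cY$. In Section~\ref{sec:transfer} we compare it with
Namikawa's universal deformation and obtain the first two theorems. The other
two are proved in Section~\ref{sec:ade}. In Section~\ref{sec:appl} we treat
cones, characterize the simple Brieskorn--Pham singularities by finite
generation, and exhibit a weak del Pezzo surface with big tangent bundle
whose algebra of symmetric tensors is not finitely generated.

\section{Volume forms and finite generation}
\label{sec:volume}

Let $W$ be a normal variety with volume form $\Omega$. For a prime divisor
$E$ on a birational model of $W$, set $a(E):=1+\ord_E(\Omega)$. A
\emph{divisorial algebra} on $W$ is an algebra
$\bigoplus_D\Gamma(W,\Of(D))$, where $D$ runs through a finitely generated
group of Weil divisors. We call an open subset \emph{large} if its complement
has codimension at least two.

Suppose that $W$ is big and $\Gamma(W,\Of)$ is finitely generated. Then
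$W\to Z:=\Spec\Gamma(W,\Of)$ is an isomorphism over a large open subset of
$Z$. Indeed, assume that the image misses the generic point of a prime
divisor $P\subseteq Z$. Take a function whose only pole is $P$. Multiply it
by a high power of a function that vanishes on the images of the contracted
divisors but not on $P$. The product is regular on $W$ and not on $Z$, which
is absurd. In particular, $\Omega$ is a volume form on $Z$. Hence $Z$ has
canonical singularities if and only if it has rational singularities.

The following criterion is a consequence of~\cite{BCHM}.

\begin{proposition}\label{criterion}
The variety $W$ is tame if and only if there is a finitely generated
subalgebra $B\subseteq\Gamma(W,\Of)$ of dimension $\dim W$ such that $a(E)>0$
holds whenever $\ord_E$ is nonnegative on $B$. In this case:
\begin{enumerate}
\item Every divisorial algebra on $W$ is finitely generated.
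\item If $W$ is smooth and quasiprojective, then it is a large open subset of
a $\QQ$-factorial variety $\overline W$ which is projective, birational and
crepant over $\Spec\Gamma(W,\Of)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $W$ is tame, take $B=\Gamma(W,\Of)$. Conversely, let $B$ be given.
Replacing it by its integral closure in $\CC(W)$, we may assume that
$W\to\Spec B$ is birational. Choose a smooth $W'$, projective and birational
over $\Spec B$, on which all prime divisors of $W$ appear. Let $E$ be the sum
of the finitely many other prime divisors of $W'$. By assumption, the divisor
$K$ of $\Omega$ on $W'$ is effective and supported in $E$.

Let $D_1,\ldots,D_p$ be prime divisors on $W'$, including the components of
$E$. As $W'$ is birational over an affine variety, every divisor on $W'$ is
linearly equivalent to a fixed ample divisor plus an effective one. So, for
small rational $\varepsilon>0$, each $K+\varepsilon(E\pm D_i)$ is
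$\QQ$-linearly equivalent to a klt adjoint divisor with a fixed ample part.
By~\cite[Cor.~1.1.9]{BCHM}, the sections of the integral divisors in the cone
spanned by the $K+\varepsilon(E\pm D_i)$ form a finitely generated algebra.
For any integral combination $D$ of the $D_i$, this cone contains
$D+j(K+\varepsilon E)$ for $j\gg0$. Thus our algebra maps onto the divisorial
algebra on $W$ defined by the $D_i$. Passing to Veronese subalgebras
gives~(1). In particular, $\Gamma(W,\Of)$ is finitely generated, and the
hypothesis shows that its spectrum is canonical.

For~(2), the variety $W$ is a large open subset in the homogeneous spectrum of
the section ring of an ample divisor. Now take a small
$\QQ$-factorialization~\cite[Cor.~1.4.3]{BCHM}.
\end{proof}

The next argument rests on the principle that the Liouville form restricts
the degrees of complete curves in a twisted cotangent bundle,
compare~\cite{GW}.

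\begin{proposition}\label{stable}
Let a diagonalizable group $G$ of dimension $m$ act effectively on $X$. If
$T^*X$ is big and $S(X)$ is finitely generated, then $S(X)^G$ has dimension
$2\dim X-m$.
\end{proposition}

\begin{proof}
We may assume that $G$ is a torus. Set $Z:=\Spec S(X)$ and let
$Z^\circ\subseteq Z$ be a large invariant open subset which is also open in
$T^*X$. Choose a character $u$ in the weight cone of $Z$ that lies in no orbit
cone of dimension less than $m$. Then $G$ has finite isotropy groups on the
set $Z^{ss}$ of $u$-semistable points. The quotient $Q=Z^{ss}/G$ is geometric,
has dimension $2\dim X-m$ and is projective over $Z\quot G$. The image of
$Z^{ss}\setminus Z^\circ$ has codimension at least two in $Q$.

Assume $\dim Z\quot G<\dim Q$. Then the fibre of $Q$ over a general point
$z\in Z\quot G$ contains a complete curve avoiding this image. The moment map
factors through a dominant morphism
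$(\lambda_1,\ldots,\lambda_m)\colon Z\quot G\to\g^*$, where the coordinates
refer to a basis of the character group. So we may choose $z$ such that the
$\lambda_i(z)$ are linearly independent over $\QQ$.

A smooth finite cover $\Gamma$ of our curve lifts to the Deligne--Mumford stack
$[Z^{ss}/G]$. This gives a principal $G$-bundle $P\to\Gamma$ and an equivariant
map $P\to Z^\circ$. In a local trivialization with fibre coordinates $t_i$, the
Liouville form pulls back to $\sum\lambda_i(z)\dlog t_i$ plus a regular form
on the base. The residue theorem yields $\sum\lambda_i(z)n_i=0$, where the
$n_i$ are the degrees of the line bundles associated with $P$ and the basis
characters. Hence all $n_i$ vanish. But the line bundle associated with a
multiple of $u$ is the pullback of an ample bundle on $Q$, a contradiction.
\end{proof}

\section{Invariant symmetric tensors}
\label{sec:tensors}

Let $G$ act on $X$ as in the introduction, and set $m:=\dim G$ and
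$c:=\dim X-m$. A $G$-prime divisor is the sum of a finite $G$-orbit of prime
divisors. We call it \emph{horizontal} if its valuation is trivial on
$\CC(X)^G$ and \emph{vertical} otherwise.

Some invariant open subset of $X$ is a principal $G$-bundle. So the valuations
induced on $\CC(X)^G$ by the vertical divisors agree, up to finitely many,
with those of the prime divisors of a projective model. Blowing up and
deleting divisors, we obtain a smooth quasiprojective $Y$ whose prime divisors
give exactly these valuations. We shrink $Y$ as in the introduction. We have
$\Gamma(Y,\Of)=\CC$, and $l_D$ is the order along $D$ of a local equation of
the divisor $C\subseteq Y$ below $D$.

For open $U\subseteq Y$, let $\cA(U)$ consist of the $G$-invariant rational
symmetric tensors on $X$ that are regular along all vertical divisors over
$U$. This defines a sheaf of algebras, graded by the order of tensors. It
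contains $\g$ in degree one. So we obtain a morphism
$$
M \ := \ \Spec_Y\cA \ \longrightarrow \ \g^* .
$$

We describe $M$ over a small affine open set $U$ with \'etale coordinates
$s=s_1,s_2,\ldots,s_c$, where $C=\{s=0\}$ is the only divisor in $U$ that may
have $d:=d_C>1$. Choose homogeneous rational functions
$\chi_1,\ldots,\chi_m$ on $X$ with linearly independent weights. Multiplying
them by functions on $Y$, we achieve that they have order zero along the
vertical divisors over $U\setminus C$. With respect to the transcendence basis
$(\chi,s_1,\ldots,s_c)$, and for $D$ over $C$, set
$$
\lambda_i:=\chi_i\frac{\partial}{\partial\chi_i},
\qquad
\theta:=s\frac{\partial}{\partial s},
\qquad
\xi_j:=\frac{\partial}{\partial s_j}\ \ (j\ge2),
\qquad
\lambda_D:=\sum_i\frac{\ord_D\chi_i}{l_D}\,\lambda_i .
$$
The $\lambda_i$ form a basis of $\g$, and the invariant rational tensors form
the ring $\CC(Y)[\lambda,\theta,\xi]$.

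\begin{lemma}\label{local}
The elements $\lambda_D$ with $D$ over $C$ are pairwise distinct, and
$$
\cA(U) \ = \ \Of(U)[\lambda,\theta,\xi,w] \ \Big/ \
\Bigl\langle sw-\prod_{D}(\theta+\lambda_D)^{l_D}\Bigr\rangle .
$$
The order of an invariant tensor along $D$ equals its order along the prime
divisor $F_D:=\{s=\theta+\lambda_D=0\}$ of $M$. Along a horizontal divisor,
all invariant rational tensors are regular and some nonzero element of $\g$
vanishes.
\end{lemma}

\begin{proof}
The functions $y_i:=\chi_i^{l_D}s^{-\ord_D\chi_i}$ are units along $D$ and
have independent weights. Hence $y_1,\ldots,y_m,s_2,\ldots,s_c$ and a local
equation $z$ of $D$ are \'etale coordinates at a general point of $D$. The
vector field $\theta+\lambda_D$ kills $y_1,\ldots,y_m,s_2,\ldots,s_c$ and
fixes $s$. It is therefore a unit times $z\partial_z$. The fields $\lambda_i$
and $\xi_j$ kill $s$, so they are regular and tangent to $D$. Thus
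\begin{equation}\label{frame}
(\theta+\lambda_D)/z,\quad \lambda_1,\ldots,\lambda_m,\quad
\xi_2,\ldots,\xi_c
\end{equation}
is a frame of $\cT_X$ at a general point of $D$.

By invariance, the valuation $\ord_D/l_D$ is monomial in the $\chi_i$ on
$\CC(Y)(\chi)$. So its restriction to this field is determined by
$\lambda_D$. The extension $\CC(X)/\CC(Y)(\chi)$ is Galois with group
contained in $G$. Hence $\lambda_D$ determines $D$.

Let $B$ be the ring on the right hand side of the assertion. It is a
hypersurface ring, regular in codimension one, hence normal. The ring $B[1/s]$
equals $\cA(U\setminus C)$. The components of $\{s=0\}$ in $\Spec B$ are the
$F_D$, and $\theta+\lambda_D$ is a uniformizer at $F_D$. By~\eqref{frame},
$\ord_D$ is nonnegative on $B$ and takes the value one on $\theta+\lambda_D$.
Moreover, the residues of $s_2,\ldots,s_c,\lambda,\xi,w$ are algebraically
independent. So $\ord_D$ restricts to $\ord_{F_D}$, and normality gives
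$B=\cA(U)$.

For a horizontal divisor, choose the $\chi_i$ such that only $\chi_1$ has
nonzero order along it. The first paragraph then applies with $\chi_1$ in the
role of $s$.
\end{proof}

Consequently, we have $\Gamma(M,\Of)=S(X)^G$, and $M\to\g^*$ is flat with
fibre $T^*\cY$ over the origin.

We apply the classical simultaneous resolution of singularities of type
$A_{d-1}$. For each $C$, fix a list $D_1,\ldots,D_d$ in which every $D$ over
$C$ occurs $l_D$ times, and set $\mu_k:=\lambda_{D_k}$. A change of the $s_j$
or the $\chi_i$ alters $\theta+\mu_k$ by an element of $s\cA$. So the ideals
$\langle s,\prod_{k\le j}(\theta+\mu_k)\rangle$ are globally defined. Let
$\widetilde M\to M$ be the blow-up of all of them. Over $U$, it is covered by
charts $j=1,\ldots,d$ with \'etale coordinates $\lambda,\xi,s_2,\ldots,s_c$
and
$$
p_j:=s\Big/\prod_{k<j}(\theta+\mu_k),
\qquad
q_j:=\prod_{k\le j}(\theta+\mu_k)\Big/s .
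$$
Thus $\widetilde M$ is smooth over $\g^*$, and its fibre $\widetilde M_0$ over
the origin is a crepant resolution of $T^*\cY$.

On the $j$-th chart, set $e_k:=\theta+\mu_k$ for $k<j$, set $e_j:=p_j$, and set
$e_k:=1$ for $k>j$. Then $s=e_1\cdots e_d$, and the $e_k$ define Cartier
divisors $B_{C,k}$ on $\widetilde M$. To a homogeneous rational function $\chi$
on $X$ we associate the $\QQ$-divisor
$$
L(\chi) \ := \ \sum_C\ \sum_{k=1}^{d_C}
\frac{\ord_{D_k}\chi}{l_{D_k}}\,B_{C,k} .
$$
This is additive in $\chi$, and for $\chi\in\CC(Y)$ it is the divisor of
$\chi$. From now on we fix $\chi_1,\ldots,\chi_m$ with independent weights
globally and set $L_i:=L(\chi_i)$. We write $\varphi_i$ for $\chi_i$ divided by
a local equation of $L_i$. Rational exponents do no harm here, since only
$\dlog\varphi_i$ is used.

\begin{lemma}\label{liouville}
Locally on $\widetilde M$, the Liouville form of $T^*X$ equals
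$\sum\lambda_i\dlog\varphi_i+\beta$ with a regular one-form $\beta$ on
$\widetilde M$. Moreover, the following holds.
\begin{enumerate}
\item The forms $d\beta$ define a relative symplectic form of weight one on
$\widetilde M/\g^*$, and hence a volume form $\Omega_M$ on $\widetilde M$ and
$M$. Up to a constant, the volume form of $T^*X$ is
$\Omega_M\wedge\dlog\chi_1\wedge\ldots\wedge\dlog\chi_m$.
\item The Hamiltonian field of $\log\varphi_i$ induces a regular local Poisson
vector field $\delta_i$ on $\widetilde M$ which lifts
$\pm\partial/\partial\lambda_i$.
\item We have $\sum\lambda_ic_1(L_i)=0$ in
$H^1(\widetilde M,\Omega^1_{\widetilde M/\g^*})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the $\chi_i$ or the local equations alters $\beta$ by terms
$\lambda\dlog g$ with $\lambda\in\g$ and a unit $g$. This does not affect the
assertions. So we may use the local choices made before Lemma~\ref{local} and
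the equations $e_k$. The Liouville form is
$\sum\lambda_i\dlog\chi_i+\theta\dlog s+\sum\xi_ids_i$. On the $j$-th chart
this gives
$$
\beta \ = \ \sum_k(\theta+\mu_k)\dlog e_k+\sum_i\xi_ids_i
\ = \ \sum_{k<j}de_k+q_jdp_j+\sum_i\xi_ids_i .
$$
So $(\lambda_i,\log\varphi_i)$, $(q_j,p_j)$ and $(\xi_i,s_i)$ are Darboux
coordinates, and~(1) and~(2) follow. Finally, the cocycle representing
$\sum\lambda_ic_1(L_i)$ is, up to sign, the coboundary of the forms $\beta$.
\end{proof}

\section{Proof of Theorems~\ref{transfer} and~\ref{obstruction}}
\label{sec:transfer}

Set $A:=\Gamma(M,\Of)=S(X)^G$ and $S(\cY):=\Gamma(T^*\cY,\Of)$. By flatness,
the filtration of $\cA$ by the powers of the ideal $\g\cA$ has associated
graded sheaf $\cA_0\otimes\Sym\g$. Taking initial forms gives
\begin{equation}\label{gr}
\operatorname{gr}A \ \subseteq \ S(\cY)\otimes\Sym\g .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
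By Proposition~\ref{stable}, we have $\dim A=2c+m=\dim M$. As $A$ is integrally
closed in $\CC(M)$, its quotient field is $\CC(M)$. So every nonzero rational
function $f$ on $T^*\cY$ is the restriction of a quotient $a/b$ with
$a,b\in A$. The initial form of $a$ is then $f$ times that of $b$.
By~\eqref{gr}, the function $f$ is a quotient of elements of $S(\cY)$.
\end{proof}

Theorem~\ref{transfer} is the conjunction of the next three propositions.

\begin{proposition}
The variety $T^*X$ is tame if and only if $M$ is tame.
\end{proposition}

\begin{proof}
Let $T^*X$ be tame. We have just seen that $M$ is big. The ring of invariants
$A$ is finitely generated and has rational singularities by Boutot's
theorem~\cite{Bo}. So $M$ is tame.

Let $M$ be tame. Then each $F_D$ lies in the zero set of a nonzero element of
$A$. By Lemma~\ref{local}, there is $0\ne g\in A$ such that all
$g\chi_i^{\pm1}$ are regular on $T^*X$. We apply Proposition~\ref{criterion} to
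$B:=A[g\chi_i^{\pm1}]$. Let $\ord_E$ be nonnegative on $B$.

If $\ord_E$ is nontrivial on $\CC(M)$, it restricts to $e\cdot\ord_F$ with
$e>0$ and a divisor $F$ over $\Spec A$. The form $\Omega_M$ is a function of
order $a(F)$ along $F$ times a product of logarithmic differentials. Any
product of logarithmic differentials has at most a simple pole along $E$. So
Lemma~\ref{liouville}~(1) gives $a(E)\ge e\,a(F)>0$.

If $\ord_E$ is trivial on $\CC(M)$, then all $\chi_i$ are units along $E$. The
same formula shows that the volume form is regular along $E$.
\end{proof}

\begin{proposition}
If $M$ is tame, then so is $T^*\cY$.
\end{proposition}

\begin{proof}
Let $\overline M\supseteq\widetilde M$ be as in
Proposition~\ref{criterion}~(2). Denote by $\overline M_0$ its scheme theoretic
fibre over $0\in\g^*$, and let $x\in\overline M_0$. The closures of the $L_i$
are $\QQ$-Cartier, so we can define the $\varphi_i$ by local equations at $x$.
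The vector fields $\delta_i$ are then regular in codimension one near $x$,
hence regular. Zariski's lemma~\cite[Thm.~2]{Li} gives
$$
\widehat\Of_{\overline M,x} \ \cong \
\widehat\Of_{\overline M_0,x}[[\lambda_1,\ldots,\lambda_m]] .
$$
Since $\overline M$ has canonical Gorenstein singularities, $\overline M_0$ is
normal with canonical Gorenstein singularities. By adjunction,
$\Omega_M/d\lambda_1\wedge\ldots\wedge d\lambda_m$ is a volume form on it.

The morphism $\overline M_0\to\Spec A/\g A$ is proper and surjective with
connected fibres. Its target is a cone of dimension at least $2c$. So
$\overline M_0$ is connected, hence irreducible, and it contains
$\widetilde M_0$ as a dense open subset. It follows that the image $B$ of $A$
in $S(\cY)$ has dimension $2c$. Every valuation that is nonnegative on $B$ has
a centre on $\overline M_0$. Now Proposition~\ref{criterion} applies.
\end{proof}

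For the converse we must lift tensors from $\cY$ to $X$. The obstructions lie
in $H^1(Y,\cA_0)$, which need not vanish. We get around this by identifying
$\widetilde M$ formally with an open part of a twistor deformation in the sense
of Kaledin~\cite{Ka}.

We use the following results of Namikawa~\cite{Na2}, in the form
of~\cite[Props.~2.5, 2.6 and Rem.~2.7]{Lo}. Let $N$ be a $\QQ$-factorial
terminalization of a conical symplectic singularity with symplectic form of
weight one. Then $H^1(N,\Of)=0$. The space of first order Poisson deformations
of $N$ is
$$
\mathfrak P \ = \ \HH^2(N_{\rm reg},\Omega^{\ge1}) \ \cong \
H^2(N_{\rm reg},\CC).
$$
There is a $\CC^*$-equivariant Poisson deformation of $N$ over $\mathfrak P$,
with linear coordinates of weight one, whose Kodaira--Spencer map is the
identity.

\begin{proposition}
If $T^*\cY$ is tame, then so is $M$.
\end{proposition}

\begin{proof}
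The variety $V:=\widetilde M_0$ is smooth, symplectic and tame, and
$\Spec S(\cY)$ is a conical symplectic singularity. Let $N$ be a
$\QQ$-factorial terminalization of the variety $\overline V$ from
Proposition~\ref{criterion}~(2). It contains $V$ as an invariant open subset.

Set $H:=\HH^2(V,\Omega^{\ge1})$ and consider the exact sequence
$$
H^1(V,\Of) \ \longrightarrow \ H \ \longrightarrow \ H^2(V,\CC).
$$
The left term equals $H^1(Y,\cA_0)$, because $T^*\cY$ has rational
singularities. So its $\CC^*$-weights are nonnegative. The action on the right
term is trivial. Thus $H$ has no negative weights.

The vector fields $\delta_i$ trivialize $\widetilde M$ locally to first order as
a Poisson deformation of $V$. On overlaps, they differ by the Hamiltonian
fields of the logarithms of the transition functions of $L_i$. So, up to a
sign, the first order class of $\widetilde M$ is
$\sum c_1(L_i|_V)\otimes\lambda_i\in H\otimes\g$. Taking closures, we extend
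the divisors $L_i|_V$ to $N_{\rm reg}$. Their Chern classes define a linear map
$\g^*\to\mathfrak P$. By pullback we obtain an equivariant Poisson deformation
$\mathcal N$ of $N$ over $\g^*$ which agrees with $\widetilde M$ along $V$ to
first order.

We claim that the two agree along $V$ to every order. Suppose that they are
equivariantly isomorphic to order $k-1$, where $k\ge2$. The obstruction to
extending the isomorphism to order $k$ lies in $H\otimes\Sym^k\g$,
see~\cite{Na2}. Computing it on an invariant affine cover, we see that it is
homogeneous of weight one, the weight of the symplectic form. If it vanishes,
the extension can be chosen equivariant. Its components in $H$ have weight
$1-k<0$. So they vanish, and the claim follows.

Let $f\in S(\cY)=\Gamma(N,\Of)$ have weight $j$. As $H^1(N,\Of)=0$, it lifts to
a function of weight $j$ on the $j$-th infinitesimal neighbourhood of $N$ in
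$\mathcal N$. By the claim, it lifts to that of $V$ in $\widetilde M$. The
direct image of $\Of_V$ on $Y$ is $\cA_0$. By flatness and induction on the
order, the lift is therefore a section of $\cA/\g^{j+1}\cA$. This sheaf agrees
with $\cA$ in weight $j$. Hence $f$ lifts to $A$.

So equality holds in~\eqref{gr}. Consequently, $A$ is free over $\Sym\g$ with
$A/\g A=S(\cY)$. In particular, $A$ is finitely generated of dimension $2c+m$,
and $M$ is big. By Elkik's theorem~\cite{El}, the cone $\Spec A$ has rational
singularities at its vertex, and hence everywhere.
\end{proof}

\section{Proof of Theorems~\ref{ade} and~\ref{cplxone}}
\label{sec:ade}

The orbifold $\cY=(\PP_c;d_0,\ldots,d_{c+1})$ is the degree orbifold of
$$
V \ := \ \{y_0^{d_0}+\ldots+y_{c+1}^{d_{c+1}}=0\},
\qquad
G \ := \ \{t;\ t_0^{d_0}=\ldots=t_{c+1}^{d_{c+1}}\}.
$$
Suppose that $c\ge2$ and $d_0=d_1=2$. We write $y_0^2+y_1^2=uv$, as in
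Kn\"orrer periodicity. Then $V$ carries a second action, namely that of
$$
G' \ := \ \{(t_u,t_v,t_2,\ldots,t_{c+1});\
t_ut_v=t_2^{d_2}=\ldots=t_{c+1}^{d_{c+1}}\}.
$$
Its quotient map is $(y_2^{d_2}:\ldots:y_{c+1}^{d_{c+1}})$. The divisors $u=0$
and $v=0$ lie over the same hyperplane and have trivial generic isotropy. So
the degree orbifold of this action is
$$
\cY' \ := \ (\PP_{c-1};2,d_2,\ldots,d_{c+1}).
$$
Comparing the two actions lowers the dimension by one.

\begin{proposition}\label{simple}
If $\cY=(\PP_c;d_0,\ldots,d_r)$ is simple, then $T^*\cY$ is tame.
\end{proposition}

\begin{proof}
We use Theorem~\ref{transfer} throughout. For $r\le c$, the orbifold $\cY$ is
the degree orbifold of a diagonal action on $\CC^{c+1}$, and $T^*\CC^{c+1}$ is
tame. Let $r=c+1$. If $c=1$, then $V=\CC^2/\Gamma$ is a Kleinian singularity.
Thus $\Spec S(V)=\CC^4/\Gamma$, and $T^*V$ is tame. If $c\ge2$, then we may
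assume $d_0=d_1=2$, and $\cY'$ is simple. By induction $T^*\cY'$ is tame. Hence
so are $T^*V$ and $T^*\cY$.
\end{proof}

By a \emph{negative tensor} on an orbifold over $\PP_c$ we mean a nonzero
section of $\cA_0\otimes\Of(-j)$ with $j>0$. If $T^*\cY$ is big, then $\cY$ has
a negative tensor. Indeed, for reasons of dimension, $S(\cY)$ cannot restrict
injectively to the inverse image of a general hyperplane. Note also that
lowering the multiplicities $d_i$ enlarges $\cA_0$.

\begin{lemma}\label{descend}
Let $r=c+1$, $c\ge2$ and $d_0=d_1=2$. If $\cY$ has a negative tensor, then so
has $\cY'$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the Euler field of $V$. It spans $\g$. Together with
$\mu:=u\partial_u-v\partial_v$ it spans $\g'$. The zero set
$Z\subseteq T^*V$ of $\epsilon$ is a vector bundle over $V\setminus\{0\}$. As
$\cA_0=\cA/\epsilon\cA$, a negative tensor on $\cY$ gives a nonzero regular
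function on $Z$ of negative Euler weight.

The group $G'$ and the exchange of $u$ and $v$ preserve $Z$ and the Euler
weight. Take a nonzero $G'$-homogeneous component of our function and multiply
it by its image under the exchange. The product is invariant under
$(u,v)\mapsto(tu,t^{-1}v)$. So a power of it has the weight of $(uv)^{-j}$ for
some $j>0$. Taking invariants is exact. Hence this power is a section of
$(\cA'/\epsilon\cA')\otimes\Of(-j)$, where $\cA'$ belongs to the action of
$G'$. Divide it by the highest possible power of $\mu$ and reduce modulo $\mu$.
By Lemma~\ref{local}, the result is a negative tensor on $\cY'$.
\end{proof}

The next proof adapts the use of dual varieties in~\cite{HLS}.

\begin{lemma}\label{cubic}
The orbifold $(\PP_2;2,3,3,3)$ has no negative tensor.
\end{lemma}

\begin{proof}
Pull back a negative tensor of order $k$ under the map that cubes the
coordinates. We obtain a negative tensor $\sigma$ on $\PP_2$ with multiplicity
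two along the Fermat cubic $C$. On the variety $\PP(\cT_{\PP_2})$ of pairs
$(p,\ell)$ with $p\in\ell$, it is a form of bidegree $(a,k)$ with $a<k$.

Take local coordinates with $C=\{s_1=0\}$ and set $\tau:=\partial_2/\partial_1$.
The curve of pairs $(p,T_pC)$ is given by $s_1=\tau=0$. Let $\nu$ be the
monomial valuation along this curve with $\nu(s_1)=2$ and $\nu(\tau)=1$. The
generators $s_1\partial_1$, $s_1\partial_1^2$, $\partial_2$ of $\cA_0$ have the
values $2,2,1$. Hence $\nu(\sigma)\ge k$.

This contradicts the inequality $\nu(f)\le(2a'+k')/3$, which we now prove for
every form $f$ of bidegree $(a',k')$. We may assume that $f$ is irreducible.
The equation of $C$ has bidegree $(3,0)$ and value two. The equation of the
dual curve has bidegree $(0,6)$. Its value is at most two, because it vanishes
to order two at $T_pC$ on the pencil of lines through a general $p\in C$. Any
other $f$ is nonzero on this pencil, which gives $\nu(f)\le k'$. It is also
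nonzero on the curve $\{(q,T_pC);\ q\in T_pC\}$. At $q=p$, the function $\tau$
vanishes and $s_1$ vanishes to order two on this curve. So $\nu(f)\le a'$ holds
as well.
\end{proof}

For $c=1$, the part of order $k$ of $\cA_0$ is
\begin{equation}\label{curve}
\Of_{\PP_1}(\lfloor k\Delta\rfloor),
\qquad
\Delta \ := \ -K_{\PP_1}-\sum_i\Bigl(1-\frac1{d_i}\Bigr)C_i ,
\end{equation}
and $\cY$ is simple if and only if $\deg\Delta>0$.

\begin{proposition}\label{notsimple}
If $\cY=(\PP_c;d_0,\ldots,d_r)$ is not simple, then $T^*\cY$ is not big.
\end{proposition}

\begin{proof}
Let $r\ge c+2$. Lowering multiplicities, we may assume $r=c+2$ and that all
$d_i$ equal two. Extracting square roots of the linear forms gives a cover of
$\PP_c$ by a smooth intersection $Q$ of two quadrics, and
$S(\cY)\subseteq S(Q)$. The ring $S(Q)$ has dimension $c$. For $c\ge2$ this is
the main theorem of~\cite{BEHLV}, and for $c=1$ the curve $Q$ is elliptic.

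Let $r=c+1$. Lowering multiplicities, we may assume that the tuple is
$$
(2,\ldots,2,4,4),\qquad (2,\ldots,2,3,6)
\qquad\text{or}\qquad (2,\ldots,2,3,3,3).
$$
By Lemma~\ref{descend}, it suffices to exclude negative tensors for $(2,4,4)$,
$(2,3,6)$, $(3,3,3)$ and $(2,3,3,3)$. The first three have $\deg\Delta=0$
in~\eqref{curve}. The last one is treated in Lemma~\ref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ade}]
Proposition~\ref{simple} and Theorem~\ref{transfer} show that~(1) implies~(2).
Clearly~(2) implies~(3). Theorem~\ref{obstruction} and
Proposition~\ref{notsimple} show that~(3) implies~(1). Finally, the Cox ring of
$\PP(\cT_X)$ is a quotient of a divisorial algebra on $T^*X$, so
Proposition~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cplxone}]
Sufficiency follows from Theorem~\ref{ade}. Assume that $\deg\Delta\le0$ and
that $\mathcal R(\PP(\cT_X))$ is finitely generated. Then so are all divisorial
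algebras on $T^*X$. Let $\KK$ be an algebraic closure of $\CC(\g^*)$, and let
$F$ be the fibre of $M\to\g^*$ over $\KK$. It is a normal rational surface,
affine over $\PP_1$. Taking invariants and using Lemma~\ref{local}, we see that
any finite set of divisors $F_D$ defines a finitely generated divisorial
algebra on $F$.

Let $H=\sum l_DF_D$ be the fibre of $F$ over a point of $\PP_1(\CC)$. It is an
ample divisor. For $\chi=\chi_i$, set
$$
L \ := \ \sum_{D \text{ vertical}}\ord_D(\chi)\,F_D .
$$
On $F$, the divisors $F_D$ are pairwise disjoint. So $L$ is $\QQ$-Cartier and
pulls back to $L_i$. The $\lambda_i\in\KK$ are linearly independent over $\QQ$.
Hence Lemma~\ref{liouville}~(3) gives
\begin{equation}\label{zero}
L\cdot\Gamma \ = \ 0
\qquad\text{for every complete curve }\Gamma\subseteq F .
\end{equation}
We show that a multiple of $L$ is principal, distinguishing two cases.

\smallskip\noindent
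\emph{Case 1: $\Gamma(F,\Of)=\KK$.}
Then $F$ is a large open subset of the normal projective surface
$\overline F:=\Proj\bigoplus_j\Gamma(F,\Of(jH))$. The sheaf
$\bigoplus_{j\ge0}\Of_{\overline F}(jL)$ is finitely generated. As a surface has
no small modifications, $L$ is $\QQ$-Cartier on $\overline F$,
see~\cite[Lemma~6.2]{KM}. General very ample curves lie in $F$. So $L$ is
numerically trivial by~\eqref{zero}, and $H+jL$ is ample for all $j$. By finite
generation, the cone of $\QQ$-effective combinations of $H$ and $L$ is closed.
Hence a multiple of $L$ is linearly equivalent to an effective divisor. This
divisor must be zero.

\smallskip\noindent
\emph{Case 2: there is a nonconstant $f\in\Gamma(F,\Of)$.}
Filter $\cA\otimes_{\Sym\g}\KK$ by the degree along the fibres over $\PP_1$. The
associated graded sheaf is $\cA_0\otimes\KK$. The leading term of $f$ is a
nonzero section of $\Of(\lfloor k\Delta\rfloor)$ with $k>0$. As
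$\deg\Delta\le0$, the divisor $k\Delta$ is integral and this section has no
zeros. So the structure sheaf of $F$ is finite over $\Of_{\PP_1}[f]$. Therefore
$F$ is projective over the curve $\Spec\Gamma(F,\Of)$, which is an open subset
of the affine line. By~\eqref{zero}, the divisors $H+jL$ are again ample. As
before, a multiple of $L$ is linearly equivalent to an effective divisor.
By~\eqref{zero} and Zariski's lemma on fibres, this divisor is a rational
combination of full fibres. These are principal.

\smallskip
In both cases, $kL$ is the divisor of a function $g$ for some $k>0$. The generic
fibre of $F\to\PP_1$ is an affine line on which $g$ is a unit. So $g$ comes from
$\PP_1$, and $\ord_D(\chi)/l_D$ depends only on the point below $D$. This holds
for all $\chi_i$. As the $\lambda_D$ over a point are distinct, there is exactly
one $D$ over each point of $\PP_1$.

Discard the points with $d_i=1$. Since $\deg\Delta\le0$, at least three remain.
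By~\cite[Thm.~1.3]{HS}, the Cox ring of $X$ is then defined by linear relations
among powers $T_0^{d_0},\ldots,T_r^{d_r}$ with $r\ge2$ and all $d_i\ge2$. Its
spectrum is singular along $T_0=\ldots=T_r=0$. The universal torsor of $X$ is
smooth, so it misses this locus. Thus the quotient map $X\to\PP_1$ is a morphism,
and it has multiple fibres. But it also has a section, because $X$ is complete
and $\CC(X)$ is purely transcendental over $\CC(\PP_1)$. This is impossible on a
smooth variety.
\end{proof}

\section{Applications and Examples}
\label{sec:appl}

For a principal $G$-bundle over a smooth projective variety, the degree orbifold
is the base with trivial multiplicities. Moreover, the cotangent bundle of a
quasiaffine variety is big. So Theorems~\ref{transfer} and~\ref{obstruction}
give the following. The first statement answers~\cite[Question~1.5]{FL2}.

\begin{corollary}\label{cones}
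Let $Z\subseteq\PP_N$ be a smooth projective variety and $X$ the punctured affine
cone over $Z$.
\begin{enumerate}
\item The algebra $S(X)$ is finitely generated and $\Spec S(X)$ has symplectic
singularities if and only if $\PP(\cT_Z)$ is of Fano type.
\item If $\cT_Z$ is not big, then $S(X)$ is not finitely generated.
\end{enumerate}
\end{corollary}

The universal torsor is a large open subset of the total coordinate space.
Applying Theorem~\ref{transfer} to it gives the next statement.

\begin{corollary}\label{coxonly}
Let $Z$ be a smooth projective variety with finitely generated Cox ring
$\mathcal R(Z)$. Then $\PP(\cT_Z)$ is of Fano type if and only if
$T^*\Spec\mathcal R(Z)$ is tame. In particular, this property depends only on
the ungraded algebra $\mathcal R(Z)$.
\end{corollary}

Bernstein, Gelfand and Gelfand showed that the ring of differential operators on
the cubic cone $y_0^3+y_1^3+y_2^3=0$ is not finitely generated~\cite{BGG}.
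Mallory~\cite{Ma} related differential operators on cones to bigness of the
tangent bundle of the base. For symmetric tensors we obtain a complete answer in
a large class of hypersurfaces.

\begin{corollary}
Let $f_0,\ldots,f_r$, where $r\ge2$, be monomials of degree at least two in
pairwise disjoint sets of variables, and let $X=\{f_0+\ldots+f_r=0\}$. Then
$S(X)$ is finitely generated if and only if
$$
\sum_{i=0}^r\Bigl(1-\frac2{\deg f_i}\Bigr) \ < \ 1 .
$$
In this case $\Spec S(X)$ has symplectic singularities. In particular, a
Brieskorn--Pham singularity of dimension at least two has a finitely generated
algebra of symmetric tensors if and only if it is simple.
\end{corollary}

\begin{proof}
The hypersurface $X$ is normal and affine. The group of diagonal matrices that
scale all $f_i$ by the same factor acts on it with degree orbifold
$(\PP_{r-1};\deg f_0,\ldots,\deg f_r)$. Now apply Theorem~\ref{ade}.
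\end{proof}

\begin{example}
We compare three weak del Pezzo surfaces of degree five. The Cox ring of the
smooth del Pezzo surface $X$ is the coordinate ring of the cone over the
Grassmannian $G(2,5)$. The projectivized cotangent bundle of $G(2,5)$ is a weak
Fano manifold. So Corollaries~\ref{cones} and~\ref{coxonly} recover the fact
that $\PP(\cT_X)$ is of Fano type. In particular $\cT_X$ is big, as shown
in~\cite{HLS}.

Let $X_3$ and $X_4$ be the minimal resolutions of the quintic del Pezzo surfaces
with one singularity of type $A_3$ and $A_4$ respectively. Both are
$\CC^*$-surfaces. By~\cite[Thm.~5.6]{HS}, their Cox rings have the relations
$$
T_6T_1T_2^2+T_3T_4+T_7T_5^2,
\qquad\qquad
T_1T_2+T_5T_6^2T_3^3+T_7T_4^2 .
$$
The degrees are $(4,2,3)$ and $(2,6,3)$. The first triple is platonic, so
$\PP(\cT_{X_3})$ is of Fano type. The second is not, so $\PP(\cT_{X_4})$ is not
a Mori dream space. As $X_4$ is a smooth degeneration of $X$, its tangent bundle
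is big by semicontinuity. Hence Theorem~\ref{ade} shows that already $S(X_4)$ is
not finitely generated.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABHW}
I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel,
\emph{Log terminal singularities, platonic tuples and iteration of Cox rings},
arXiv:1703.03627.

\bibitem{BEHLV}
A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu, C.~Voisin,
\emph{Symmetric tensors on the intersection of two quadrics and Lagrangian
fibration}, arXiv:2304.10919.

\bibitem{BGG}
I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand,
\emph{Differential operators on a cubic cone},
Russian Math. Surveys 27 (1972), 169--174.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Bo}
J.-F.~Boutot,
\emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs},
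Invent. Math. 88 (1987), 65--68.

\bibitem{El}
R.~Elkik,
\emph{Singularit\'es rationnelles et d\'eformations},
Invent. Math. 47 (1978), 139--147.

\bibitem{FL1}
B.~Fu, J.~Liu,
\emph{Symplectic singularities arising from algebras of symmetric tensors},
preprint.

\bibitem{FL2}
B.~Fu, J.~Liu,
\emph{The affine closure of cotangent bundles of horospherical spaces},
arXiv:2502.06383.

\bibitem{Ga}
T.~Gannon,
\emph{Proof of the Ginzburg--Kazhdan conjecture}, arXiv:2302.11160.

\bibitem{GW}
D.~Greb, M.~L.~Wong,
\emph{Canonical complex extensions of K\"ahler manifolds},
J. London Math. Soc. 101 (2020), 786--827.

\bibitem{HHW}
J.~Hausen, C.~Hische, M.~Wrobel,
\emph{On torus actions of higher complexity},
Forum Math. Sigma 7 (2019), e38.

\bibitem{HS}
J.~Hausen, H.~S\"u\ss,
\emph{The Cox ring of an algebraic variety with torus action},
Adv. Math. 225 (2010), 977--1012.

\bibitem{HLS}
A.~H\"oring, J.~Liu, F.~Shao,
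\emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle},
J. London Math. Soc. 106 (2022), 27--59.

\bibitem{Ka}
D.~Kaledin,
\emph{Derived equivalences by quantization},
Geom. Funct. Anal. 17 (2008), 1968--2004.

\bibitem{KM}
J.~Koll\'ar, S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{Li}
J.~Lipman,
\emph{Free derivation modules on algebraic varieties},
Amer. J. Math. 87 (1965), 874--898.

\bibitem{Lo}
I.~Losev,
\emph{Deformations of symplectic singularities and orbit method for semisimple
Lie algebras}, arXiv:1605.00592.

\bibitem{Ma}
D.~Mallory,
\emph{Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity},
arXiv:2002.11010.

\bibitem{Na1}
Y.~Namikawa,
\emph{Extension of 2-forms and symplectic varieties},
J. Reine Angew. Math. 539 (2001), 123--147.

\bibitem{Na2}
Y.~Namikawa,
\emph{Flops and Poisson deformations of symplectic varieties},
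Publ. Res. Inst. Math. Sci. 44 (2008), 259--314.

\end{thebibliography}

\end{document}
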